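\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mp}{\mathrm{Mp}_{2}(\mathbb{Z})}

\begin{document}

\title{Theta series and congruences between vector valued Eisenstein series and cusp forms on $\mathrm{SL}_{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $E$ be the Eisenstein series of weight $1+l/2$ attached to an even lattice of signature $(2,l)$ with $l\ge 3$.
Hill proved that if $dE$ has integer coefficients, then it is congruent modulo $d$ to a cusp form.
We give a short proof, in which the cusp form is written down using the theta series of one positive definite lattice.
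\end{abstract}

\section{Introduction}

Ramanujan's congruence modulo $691$ has a classical explanation in terms of lattices.
The Eisenstein series $E_{12}$ and the theta series $\theta$ of the Leech lattice both have weight $12$ and constant term $1$, and both $691E_{12}$ and $\theta$ have integer coefficients.
Hence $691(E_{12}-\theta)$ is a cusp form congruent to $691E_{12}$ modulo $691$.

In half-integral weight, congruences of this type were found in \cite{AntoniadisKohnen} and \cite{koblitz}.
Hill \cite{hill} (see also \cite{hillkyoto}) proved one for the vector valued Eisenstein series of every even lattice $L$ of signature $(2,l)$ with $l\ge 3$.
His argument combines Borcherds products, the congruence subgroup property for spin groups, a Deligne-type theorem on lifting arithmetic groups to covering groups, Borcherds' duality theorem for principal parts, and McGraw's theorem on integral bases.
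We know of no other proof in the literature.

In this paper we prove Hill's congruence (Theorem \ref{main}) without any of these results.
We use only the transformation law of a positive definite theta series, Milgram's formula for Gauss sums, and the existence of primes congruent to $-1$ modulo a given integer.
The proof produces the cusp form explicitly.

The obstacle to imitating the argument for $691$ is that $L$ is indefinite, and no positive definite lattice of the same rank has the required discriminant form: the signature would be wrong by $4$ modulo $8$.
We get around this with an auxiliary prime $p$, congruent to $-1$ modulo a suitable integer.
Take the negative of the quadratic form of $L$, diagonalize it, and multiply its two negative coefficients by $-p$.
The form becomes positive definite, and since $-p\equiv 1$ its discriminant form changes only at $p$.
On a sublattice of index $p$, the new factor of the Weil representation has an invariant linear form with integer values.
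Applying this to the theta series gives a modular form of the right type, with integer coefficients and constant term $p-1$.
Since $p-1\equiv -2$, this is enough.

Several of these devices come from elsewhere.
The invariant is one of the five fundamental invariants of M\"uller and Scheithauer \cite{ms}, who pair them with theta functions to obtain Jacobi forms of singular weight; we verify its invariance directly.
Eholzer and Skoruppa \cite{es} construct forms of a prescribed type from theta series of larger quadratic modules.
Altering a quadratic space at infinity and at one prime is familiar from Kudla's work \cite{kudla} and from the study of supersingular loci (compare the vertex lattices of type $4$ in \cite{hp}).
The sublattice of index $p$ is the first step of Kneser's neighbour construction \cite{kneser}.
What appears to be new is that together they yield the congruence.

\section{Statement of the result}

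Write $e(x)=\exp(2\pi i x)$.
Elements of $\Mp$ are pairs $(\gamma,\phi)$, where $\gamma\in\mathrm{SL}_{2}(\Z)$ and $\phi$ is a holomorphic square root of $\gamma_{21}\tau+\gamma_{22}$ on the upper half-plane $\mathcal{H}$.
We use the generators
$$
	T=\left(\begin{pmatrix}1&1\\0&1\end{pmatrix},1\right),\qquad
	S=\left(\begin{pmatrix}0&-1\\1&0\end{pmatrix},\sqrt{\tau}\right).
$$

A \emph{discriminant form} is a finite abelian group $A$ with a quadratic form $Q_{A}:A\to\Q/\Z$ whose bilinear form $(\alpha,\beta)=Q_{A}(\alpha+\beta)-Q_{A}(\alpha)-Q_{A}(\beta)$ is non-degenerate.
Its Gauss sum is $\mathfrak{g}(A)=\sum_{\alpha\in A}e(Q_{A}(\alpha))$.
The Weil representation $\varrho_{A}$ of $\Mp$ acts on the standard basis of $\C[A]$ by
$$
	\varrho_{A}(T)[\alpha]=e(Q_{A}(\alpha))\,[\alpha],\qquad
	\varrho_{A}(S)[\alpha]=\frac{1}{\mathfrak{g}(A)}\sum_{\beta\in A}e(-(\alpha,\beta))\,[\beta].
$$
For an orthogonal sum, these definitions give $\mathfrak{g}(A\oplus B)=\mathfrak{g}(A)\mathfrak{g}(B)$ and $\varrho_{A\oplus B}=\varrho_{A}\otimes\varrho_{B}$.

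A modular form of weight $k$ and type $\varrho_{A}$ is a holomorphic map $f:\mathcal{H}\to\C[A]$ which satisfies $f(\gamma\tau)=\phi(\tau)^{2k}\varrho_{A}(\gamma,\phi)f(\tau)$ and has an expansion
$$
	f(\tau)=\sum_{\alpha\in A}\ \sum_{n\in\Z+Q_{A}(\alpha),\ n\ge 0}c(f,n,\alpha)\,e(n\tau)\,[\alpha].
$$
Its \emph{constant term} is the vector $\sum_{\alpha}c(f,0,\alpha)[\alpha]$, and it is a cusp form if this vector is zero.

An even lattice $K$, with quadratic form $Q:K\to\Z$ and dual lattice $K'$, has a discriminant form $(K'/K,\,Q\bmod\Z)$.
We need two classical consequences of Poisson summation (see \S4 of \cite{borcherds}, and Appendix 4 of \cite{mh}).
\begin{itemize}
	\item[(A)]
	If $K$ is positive definite of rank $r$, then
	$$
		\theta_{K}(\tau)=\sum_{x\in K'}e(Q(x)\tau)\,[x+K]
	$$
	is a modular form of weight $r/2$ and type $\varrho_{K'/K}$.
	\item[(B)]
	(Milgram's formula.) If $K$ has signature $(r,s)$, then
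	$$
		\mathfrak{g}(K'/K)=\sqrt{|K'/K|}\;e\big((r-s)/8\big).
	$$
\end{itemize}

From now on $(L,q)$ is any even lattice of signature $(2,l)$ with $l\ge 3$, and
$$
	k=1+l/2,\qquad D=(L'/L,\,-q).
$$
Thus $\varrho_{D}$ is the dual $\varrho^{*}$ of the Weil representation $\varrho$ of $L$; this is the representation from which the Eisenstein series of \cite{hill} is built.
Let $\mathcal{M}_{k,L}$ and $\mathcal{S}_{k,L}$ be the spaces of modular forms and cusp forms of weight $k$ and type $\varrho_{D}$.
As in \cite{bruinier} and \cite{bruinierkuss}, put
$$
	E(\tau)=\frac12\sum_{(\gamma,\phi)\in\langle T\rangle\backslash\Mp}
	\phi(\tau)^{-2k}\varrho_{D}(\gamma,\phi)^{-1}[0]\ \in\ \mathcal{M}_{k,L}.
$$
As $\Im\tau\to\infty$ only the four powers of $S^{2}$ survive in this sum, and each contributes $[0]$.
So the constant term of $E$ is $2[0]$.
We shall prove the following, which is Theorem 2 of \cite{hill}.

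\begin{theorem}
	\label{main}
	Let $d$ be a positive integer such that $dE$ has integer coefficients.
	Then there is an $f\in\mathcal{S}_{k,L}$ with integer coefficients such that, for all $n$ and $\alpha$,
	$$
		c(f,n,\alpha)\equiv c(dE,n,\alpha)\bmod d.
	$$
\end{theorem}

\begin{remark}
	\label{normalization}
	Our normalization of $E$ is that of equation (1) of \cite{hill} and of the sources quoted there.
	The displayed definition in \cite{hill} has no factor $\frac12$, and sums over the cosets of a group $\tilde\Gamma_{\infty}$ which is not specified.
	If $\tilde\Gamma_{\infty}=\langle T\rangle$, as in \cite{bruinier}, that sum is $2E$, and the congruence for it follows from Theorem \ref{main} with $2d$ in place of $d$.
	If $\tilde\Gamma_{\infty}$ is the full stabilizer of $\infty$, the sum is $E/2$, and one is asking for a congruence modulo the whole constant term.
	In \S\ref{two} we show that this is false for some $L$, and prove it up to the unavoidable factor $2$.
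\end{remark}

\section{A positive definite lattice}

Choose an orthogonal basis $b_{1},\ldots,b_{l+2}$ of $L\otimes\Q$ consisting of vectors of $L$, ordered so that
$$
	q\Big(\sum x_{i}b_{i}\Big)=a_{1}x_{1}^{2}+a_{2}x_{2}^{2}-a_{3}x_{3}^{2}-\cdots-a_{l+2}x_{l+2}^{2}
$$
with positive integers $a_{i}$.
There are at least five of these, since $l\ge3$.
Put
$$
	N=4a_{1}a_{2}a_{3}a_{4}a_{5}\,|D|.
$$

\begin{lemma}
	\label{lattice}
	Let $p\equiv-1\bmod N$ be a prime, and let $A$ be the discriminant form $\F_{p}^{4}$ with
	$$
		Q_{A}(y)=(a_{1}y_{1}^{2}+a_{2}y_{2}^{2}+2a_{5}y_{3}y_{4})/p.
	$$
	There is a positive definite even lattice $K$ of rank $l+2$ with $K'/K\cong D\oplus A$.
	Moreover $\mathfrak{g}(A)=-p^{2}$.
\end{lemma}

\textit{Proof.}
Give $L\otimes\Q$ the positive definite form
$$
	Q\Big(\sum x_{i}b_{i}\Big)=pa_{1}x_{1}^{2}+pa_{2}x_{2}^{2}+a_{3}x_{3}^{2}+\cdots+a_{l+2}x_{l+2}^{2}.
$$
Write $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ for the bilinear forms of $Q$ and $q$.
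The symbol $L'$ continues to denote the dual of $L$ with respect to $q$.
For $x\in L'$ and $i=1,2$, the number $2a_{i}x_{i}=(x,b_{i})$ is an integer.
As $Q+q=(p+1)(a_{1}x_{1}^{2}+a_{2}x_{2}^{2})$ and $4a_{1}a_{2}$ divides $p+1$, we get
\begin{equation}
	\label{same}
	Q(x)\equiv-q(x)\bmod\Z\qquad\text{for all }x\in L'.
\end{equation}
In particular $(L,Q)$ is even and $\langle L',L\rangle\subseteq\Z$.
Comparing the two diagonal forms shows that $(L,Q)$ has determinant $p^{2}|D|$.

The congruence $a_{3}s^{2}\equiv-a_{5}-a_{4}t^{2}\bmod p$ has a solution, because each side takes $(p+1)/2$ values.
One of $s,t$ is non-zero modulo $p$, so the solution lifts modulo $p^{2}$.
This gives a vector $v=sb_{3}+tb_{4}+b_{5}\in L$ with
$$
	Q(v)\equiv0\bmod p^{2},\qquad \langle v,b_{5}\rangle=2a_{5}\not\equiv0\bmod p.
$$
Define
$$
	K=\{x\in L:\langle x,v\rangle\equiv0\bmod p\},
$$
with the form $Q$, and let $K'$ be its dual with respect to $Q$.
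Since $K$ has index $p$ in $L$, we have $|K'/K|=p^{4}|D|$.

For $x\in L'$ and $y\in\Z^{4}$ put
$$
	\iota(x,y)=px+\eta(y),\qquad
	\eta(y)=\frac{y_{1}b_{1}+y_{2}b_{2}+y_{3}v}{p}+y_{4}b_{5}.
$$
This lies in $K'$.
Indeed $L'\subseteq K'$; we have $\langle b_{i}/p,\cdot\,\rangle=(b_{i},\cdot\,)$ for $i=1,2$; and $v/p\in K'$ by the definition of $K$.
Since $K$ contains $pL$, $b_{1}$, $b_{2}$ and $v$, the map $\iota$ induces a homomorphism $D\oplus A\to K'/K$.

We claim that this homomorphism preserves the quadratic forms.
As $|D|$ divides $p+1$, we have $px\equiv-x\bmod L$, so $Q(px)\equiv-q(x)\bmod\Z$ by (\ref{same}).
The choice of $v$ gives $Q(\eta(y))\equiv Q_{A}(y)\bmod\Z$.
The cross term $\langle x,p\eta(y)\rangle$ lies in $\langle L',L\rangle\subseteq\Z$.
This proves the claim.
The homomorphism is therefore injective, because $D\oplus A$ is non-degenerate, and it is bijective because the orders agree.

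Finally, applying (B) to $K$ and to $(L,-q)$, we find
$$
	\mathfrak{g}(A)=\frac{\mathfrak{g}(K'/K)}{\mathfrak{g}(D)}
	=p^{2}\,\frac{e((l+2)/8)}{e((l-2)/8)}=-p^{2}.
$$
\hfill$\square$

\section{An invariant of the Weil representation}

The function $w$ below is the invariant attached in \cite{ms} to the discriminant form $p^{-4}$.

\begin{lemma}
	\label{invariant}
	Let $A=\F_{p}^{4}$ be a discriminant form with $pQ_{A}=0$ and $\mathfrak{g}(A)=-p^{2}$.
	Define
	$$
		w(y)=
		\begin{cases}
			p-1&\text{if $y=0$,}\\
			-1&\text{if $y\ne0$ and $Q_{A}(y)=0$,}\\
			0&\text{otherwise.}
		\end{cases}
	$$
	Then the linear form $\lambda:\C[A]\to\C$ given by $\lambda([y])=w(y)$ is invariant under $\varrho_{A}$.
\end{lemma}

\textit{Proof.}
Invariance under $T$ holds because $Q_{A}$ vanishes on the support of $w$.
Invariance under $S$ means that $\hat w=w$, where
$$
	\hat u(x)=-p^{-2}\sum_{y\in A}u(y)\,e(-(x,y)).
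$$
For $t\in\F_{p}$ let $u_{t}(y)=e(tQ_{A}(y))$, and let $u_{\infty}$ be $-p^{2}$ times the characteristic function of $\{0\}$.
Then
$$
	w=-\frac1p\sum_{t\in\F_{p}\cup\{\infty\}}u_{t},
$$
so it suffices to show that $u\mapsto\hat u$ permutes the functions $u_{t}$.
It exchanges $u_{0}$ and $u_{\infty}$, by orthogonality of characters.
For $t\in\F_{p}^{\times}$, the sum $\sum_{y}e(tQ_{A}(y))$ is a Galois conjugate of the rational number $\mathfrak{g}(A)$, so it equals $-p^{2}$.
The identity
$$
	tQ_{A}(y)-(x,y)=tQ_{A}(y-t^{-1}x)-t^{-1}Q_{A}(x)
$$
now gives $\hat u_{t}=u_{-1/t}$.
\hfill$\square$

\begin{example}
	Lemma \ref{invariant} applies, with $p=2$, to the discriminant form of the root lattice $K=\mathsf{D}_{4}\oplus\mathsf{D}_{8}$.
	The equation $Q(x)=1$ has $136$ solutions in $K$ and $640$ in $K'\setminus K$.
	Hence $\lambda(\theta_{K})=1-504\,e(\tau)+\cdots$.
	This is the level $1$ form $E_{6}$, although there is no positive definite even unimodular lattice of rank $12$.
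\end{example}

\section{Proof of the main result}

\begin{proposition}
	\label{theta}
	For every prime $p\equiv-1\bmod N$ there is a form $\Theta_{p}\in\mathcal{M}_{k,L}$ with integer coefficients and constant term $(p-1)[0]$.
\end{proposition}

\textit{Proof.}
Take $K$ and $A$ from Lemma \ref{lattice}.
By (A), the series $\theta_{K}$ has weight $k$ and type $\varrho_{D}\otimes\varrho_{A}$.
By Lemma \ref{invariant}, the form $\Theta_{p}=(\mathrm{id}\otimes\lambda)(\theta_{K})$ has type $\varrho_{D}$.
Writing $(x_{D},x_{A})$ for the class of $x\in K'$ in $D\oplus A$, we have
\begin{equation}
	\label{formula}
	\Theta_{p}(\tau)=\sum_{x\in K'}w(x_{A})\,e(Q(x)\tau)\,[x_{D}].
\end{equation}
The coefficients are integers, and only $x=0$ contributes to the constant term.
\hfill$\square$
\medskip

\textit{Proof of Theorem \ref{main}.}
By Dirichlet's theorem there is a prime $p\equiv-1\bmod Nd$.
Put
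$$
	f=d\,\Theta_{p}-\frac{p-1}{2}\cdot dE.
$$
This has integer coefficients and constant term zero, so it is a cusp form.
Since $d$ divides $(p+1)/2$, every coefficient of
$$
	f-dE=d\,\Theta_{p}-\frac{p+1}{2}\cdot dE
$$
is a multiple of $d$.
\hfill$\square$

\section{The factor 2}
\label{two}

This section is not needed for Theorem \ref{main}.
It settles the point raised in Remark \ref{normalization}, and recovers the integrality statement on which Hill's proof rests.

The summands of (\ref{formula}) for $x$ and $-x$ are equal when $2x_{D}=0$, and $w(0)=p-1$ is even.
Therefore
\begin{equation}
	\label{even}
	c(\Theta_{p},n,\alpha)\in2\Z\qquad\text{whenever }2\alpha=0.
\end{equation}

\begin{theorem}
	\label{sharp}
	Let $F\in\mathcal{M}_{k,L}$ have integer coefficients and constant term $m[0]$, where $m\ge1$.
	There is an $f\in\mathcal{S}_{k,L}$ with integer coefficients such that $c(f,n,\alpha)-c(F,n,\alpha)$ is divisible by $m$ if $m$ is odd or $2\alpha=0$, and by $m/2$ otherwise.
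\end{theorem}

\textit{Proof.}
Choose a prime $p\equiv-1\bmod Nm$ and let $G=\frac{p+1}{m}F-\Theta_{p}$.
This form has integer coefficients and constant term $2[0]$.
By (\ref{even}), its coefficients with $2\alpha=0$ are even.
Take $f=F-\frac m2G$ if $m$ is even, and $f=F-m\big(F-\frac{m-1}{2}G\big)$ if $m$ is odd.
\hfill$\square$
\medskip

Now let $g$ be a weakly holomorphic form of weight $2-k=1-l/2$ and type $\varrho$; that is, finitely many terms with $n<0$ are allowed in its expansion.
Let $F\in\mathcal{M}_{k,L}$ have constant term $m[0]$, where now $m$ is arbitrary.
The sum $\sum_{\alpha}g_{\alpha}F_{\alpha}$ of products of components is a scalar weakly holomorphic form of weight $2$ and level $1$.
Its constant term vanishes by the residue theorem, so
\begin{equation}
	\label{residue}
	m\,c(g,0,0)=-\sum_{\alpha}\sum_{n>0}c(g,-n,\alpha)\,c(F,n,\alpha).
\end{equation}
The transformation laws under $S^{2}$ give $g_{\alpha}=g_{-\alpha}$ and $F_{\alpha}=F_{-\alpha}$.

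\begin{corollary}[Corollary 1 of \cite{hill}]
	If $c(g,n,\alpha)\in\Z$ for all $n<0$ and all $\alpha$, then $c(g,0,0)\in\Z$.
\end{corollary}

\textit{Proof.}
Take $F=\Theta_{p}$ in (\ref{residue}).
The right-hand side is even, by (\ref{even}) and the symmetry in $\pm\alpha$.
So $c(g,0,0)$ is rational, and its denominator $h$ divides $(p-1)/2$ for every prime $p\equiv-1\bmod N$.
Choosing $p\equiv-1\bmod Nh$ gives $h=1$.
\hfill$\square$
\medskip

Thus Borcherds products for $L$ have weight in $\frac12\Z$.
Hill obtains this from a theorem about all modular forms on $\mathrm{SO}^{+}(2,l)$, which we neither use nor reprove.

Our last example shows that $m/2$ cannot be replaced by $m$ in Theorem \ref{sharp}, nor the modulus $d$ by $2d$ in Theorem \ref{main}.

\begin{example}
	Let $L=\Z^{5}$ with $q=x_{1}x_{2}+x_{3}x_{4}-4x_{5}^{2}$, so that $D=\Z/8$ with the form $r^{2}/16$.
	If $\vartheta$ is the odd Jacobi theta function, then
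	$$
		\frac{\vartheta(\tau,3z)}{\vartheta(\tau,z)}
		=\sum_{n\ge0,\ r\in\Z}b(n,r)\,e(n\tau+rz)
		=e(z)+1+e(-z)+O(e(\tau))
	$$
	is a weak Jacobi form of weight $0$ and index $4$ (Example 2.3 of \cite{gn}; see also \cite{ww}).
	Its theta decomposition (\S5 of \cite{ez}) is the weakly holomorphic form $g$ of weight $-1/2$ and type $\varrho$ with components
	$$
		g_{r}(\tau)=\sum_{n\ge0}b(n,r)\,e\big((n-r^{2}/16)\tau\big),\qquad -3\le r\le4.
	$$
	So $g$ has principal part $e(-\tau/16)([1]+[-1])$, and $c(g,0,0)=1$.
	By (\ref{residue}), every $F\in\mathcal{M}_{5/2,L}$ with constant term $m[0]$ satisfies
	$$
		c(F,1/16,1)=-m/2.
	$$
	This coefficient is $0$ for every cusp form, and it is $-d$ for $dE$.
	Hence $dE$ is not congruent to a cusp form modulo its constant coefficient $2d$.
\end{example}

\end{document}
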